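# Traces of the Kazhdan–Lusztig basis and balanced elements

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $W$ be a Weyl group with set of simple reflections $I$. Let $H$ be its Hecke algebra over $\mathbb Z[v,v^{-1}]$, with $q=v^2$. We write $C_w$ for the basis element denoted $C'_w$ in [KL]. Put $[k]=v^{k-1}+v^{k-3}+\dots+v^{1-k}$, and let $\Lambda$ be the set of $\mathbb N$-linear combinations of $[1],[2],[3],\dots$. This set is closed under sums and products.

For $W=S_n$ and a partition $\lambda$ of $n$, let $\phi^\lambda$ be the trace of $H$ whose Frobenius characteristic is the monomial symmetric function $m_\lambda$. Haiman [Ha, Conj. 2.1] conjectured that the polynomial $v^{\ell(w)}\phi^\lambda(C_w)\in\mathbb Z[q]$ has nonnegative, symmetric and unimodal coefficients. Equivalently:

(a) *$\phi^\lambda(C_w)\in\Lambda$ for all $\lambda$ and $w$.*

This is known for hooks [M1] and, by computer, for $n\le10$ [M2]. For $w$ with smooth Schubert variety, nonnegativity at $q=1$ follows from Hikita's theorem [Hi], and coefficientwise nonnegativity from [O]. Analogues for other Weyl groups are proposed in [T] and [BHL].

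**0.2.** *This paper does not settle Haiman's conjecture, and it gives no new unconditional case of it.* We prove a reduction theorem, valid for all Weyl groups and all traces.

Let $L(w)$ and $R(w)$ be the left and right descent sets of $w$. Call $w$ *balanced* if $L(w)=R(w)$. For $J\subset I$, let $w_J$ be the longest element of $W_J$ and put
$$\pi_J=v^{-\ell(w_J)}\sum_{x\in W_J}q^{\ell(x)}.$$
Theorem 2.1 shows that, modulo commutators, each $C_w$ is a combination with coefficients in $\Lambda$ of the elements $C_z/\pi_{L(z)}$ with $z$ balanced. This has two consequences.

(a) *For each real $q>0$, nonnegativity of $\phi^\lambda(C_w)$ for all $w$ is equivalent to nonnegativity for balanced $w$.*

(b) *If $\phi^\lambda(C_z)/\pi_{L(z)}\in\Lambda$ for all balanced $z$, then 0.1(a) holds for $\lambda$ and all $w$, unimodality included.*

The proportion of balanced elements in $S_n$ is at most $e\cdot2^{-\lfloor n/2\rfloor}$, where $e=2.718\ldots$ (Proposition 4.1).

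**0.3.** The proof splits a parabolic factor off one side of $C_w$ and uses the trace property to move it to the other side. This enlarges the set of descents common to both sides, and the relative hard Lefschetz theorem keeps the coefficients in $\Lambda$.

Several earlier ideas are close to this one. Geck and Pfeiffer [GP, Ch. 3, 8] reduce traces of the standard basis to elements of minimal length by cyclic shifts. The modular law [G] is a rank one relation of the same kind for chromatic symmetric functions. Abreu and Nigro [AN] study these characters by pushing Lusztig varieties forward to partial flag varieties. Hard Lefschetz is used for unimodality in [Ha] and [M1].

**0.4.** *Notation.* We write $C_J=C_{w_J}$ and $H'=H\otimes\mathbb Q(v)$. For $h,h'\in H'$ we write $h\equiv h'$ if $h-h'$ lies in the $\mathbb Q(v)$-span of the commutators.

### Contents

1. Preliminaries.
2. Reduction to balanced elements.
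3. Positivity of traces.
4. The number of balanced permutations.
5. Final comments.

## 1. Preliminaries

**1.1.** Let $(T_w)$ be the standard basis, with $(T_s-q)(T_s+1)=0$. By the multiplication formulas of [KL, 2.3], the space $\{h\in H':T_sh=qh\}$ has basis $\{C_z:s\in L(z)\}$, and likewise on the right. Since $C_J=v^{-\ell(w_J)}\sum_{x\in W_J}T_x$, we obtain:

(a) *If $J\subset L(w)$ then $C_JC_w=\pi_JC_w$. If $J\subset R(w)$ then $C_wC_J=\pi_JC_w$.*

(b) *If $C_z$ occurs in $C_xC_y$, then $L(x)\subset L(z)$ and $R(y)\subset R(z)$.*

**1.2.** We need the following standard form of positivity for the structure constants.

(a) *Let $J\subset R(x)\cap L(y)$. Then*
$$C_xC_y=\pi_J\sum_z h^J_{x,y,z}\,C_z\qquad\text{with }h^J_{x,y,z}\in\Lambda .$$

Let $G$ be a connected complex reductive group with Weyl group $W$. Let $\mathcal B$ be its flag variety and $\mathcal P$ the variety of parabolic subgroups of type $J$. Let $X_w\subset\mathcal B\times\mathcal B$ be the closure of the $G$-orbit indexed by $w$. Under convolution, the product $C_xC_y$ is represented by the direct image, on $\mathcal B\times\mathcal B$, of the intersection complex of
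$$\tilde Z=\{(B,B',B''):(B,B')\in X_x,\ (B',B'')\in X_y\}.$$
The simple perverse sheaf $IC(X_z)$ represents $C_z$, and the shift represents $v^{\pm1}$.

Since $J\subset R(x)\cap L(y)$, both conditions on $B'$ depend only on its image in $\mathcal P$. Hence $\tilde Z$ is the inverse image of a closed subvariety $Z\subset\mathcal B\times\mathcal P\times\mathcal B$. The map $\tilde Z\to Z$ is a flag bundle whose fibre has centred Poincaré polynomial $\pi_J$. So $C_xC_y/\pi_J$ is represented by $f_*IC(Z)$, where $f:Z\to\mathcal B\times\mathcal B$ is the projection.

The map $f$ is projective and $G$-equivariant, and the stabilizers in $G$ of points of $\mathcal B\times\mathcal B$ are connected. By the decomposition theorem [BBD, 6.2.5],
$$f_*IC(Z)\cong\bigoplus_{z,i}IC(X_z)[-i]^{\oplus m_{z,i}}.$$
By the relative hard Lefschetz theorem [BBD, 6.2.10], we have $m_{z,i}=m_{z,-i}$, and $m_{z,i}\ge m_{z,i+2}$ for $i\ge0$. Thus $\sum_i m_{z,i}v^i\in\Lambda$. This proves (a).

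## 2. Reduction to balanced elements

**Theorem 2.1.** *Let $w\in W$ and $J\subset L(w)\cap R(w)$. There are elements $c_z\in\Lambda$, indexed by the balanced $z\in W$, such that*
$$\frac{C_w}{\pi_J}\;\equiv\;\sum_{z\text{ balanced}}c_z\,\frac{C_z}{\pi_{L(z)}}.$$
*They can be chosen so that, whenever $c_z\ne0$, we have $L(w)\subset L(z)$ and $C_z\in H'C_wH'$.*

The proof is given in 2.2–2.3.

**2.2.** We show:

(a) *Let $J\subset L(w)\cap R(w)$. Let $K=L(w)$ or $K=R(w)$. Then*
$$\frac{C_w}{\pi_J}\equiv\sum_u a_u\,\frac{C_u}{\pi_K}\qquad\text{with }a_u\in\Lambda ,$$
*and $a_u\neq0$ implies $K\subset L(u)\cap R(u)$ and $C_u\in H'C_wH'$.*

Suppose first that $K=L(w)$. By 1.1(a),
$$\pi_KC_w=C_KC_w\equiv C_wC_K.$$
We have $J\subset R(w)$ and $J\subset K=L(w_K)$. So 1.2(a) applies and gives
$$C_wC_K=\pi_J\sum_u h^J_{w,w_K,u}\,C_u.$$
Dividing by $\pi_J\pi_K$ gives the congruence, with $a_u=h^J_{w,w_K,u}$.

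If $a_u\ne0$, then 1.1(b) gives $K=L(w)\subset L(u)$ and $K=R(w_K)\subset R(u)$.

It remains to see that $C_u\in H'C_wH'$. We read this condition in the sense of the two-sided Kazhdan–Lusztig preorder, and adopt the same convention in the theorem: it means that $C_u$ belongs to the smallest two-sided ideal that contains $C_w$ and is spanned by Kazhdan–Lusztig basis elements. That ideal contains $C_wC_K$, hence every $C_u$ occurring in this product.

If $K=R(w)$, we use $\pi_KC_w=C_wC_K\equiv C_KC_w$ and argue in the same way. This proves (a).

**2.3.** We prove the theorem by induction on $|I|-|J|$. There are three cases.

1. If $L(w)=R(w)=J$, then $w$ is balanced and there is nothing to prove. This includes the case $J=I$.
2. If $L(w)\ne J$, take $K=L(w)$.
3. If $L(w)=J$ and $R(w)\neq J$, take $K=R(w)$.

In cases 2 and 3, the set $K$ strictly contains $J$ and contains $L(w)$. Apply 2.2(a), and then apply the induction hypothesis to each pair $(u,K)$ with $a_u\ne0$. The resulting coefficients lie in $\Lambda$, because $\Lambda$ is closed under sums and products.

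Each $z$ that occurs satisfies $L(w)\subset K\subset L(u)\subset L(z)$. The condition on ideals, understood as in 2.2, is transitive. The theorem is proved.

The procedure has depth at most $|I|-|J|$ and involves no subtraction.

## 3. Positivity of traces

**3.1.** Let $\tau:H'\to\mathbb Q(v)$ be a trace. Applying $\tau$ to Theorem 2.1 gives:

(a) *If $\tau(C_z)/\pi_{L(z)}\in\Lambda$ for every balanced $z$, then $\tau(C_w)/\pi_J\in\Lambda$ for every $w$ and every $J\subset L(w)\cap R(w)$.*

The same statement holds with $\mathbb N[v,v^{-1}]$ in place of $\Lambda$, since $\Lambda\subset\mathbb N[v,v^{-1}]$. Taking $J=\emptyset$ and $\tau=\phi^\lambda$ proves 0.2(b).

To obtain the conclusion for one given $w$, it is enough to check the hypothesis on the balanced $z$ allowed by the last sentence of Theorem 2.1.

**3.2.** Now assume that $\tau(H)\subset\mathbb Z[v,v^{-1}]$, and specialize $v$ to a positive real number. Let $\iota$ be the character of $H$ with $\iota(T_s)=q$. Kazhdan–Lusztig polynomials have nonnegative coefficients, so $\iota(C_w)>0$ for all $w$. We show:

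(a) *The maximum and the minimum of the function $w\mapsto\tau(C_w)/\iota(C_w)$ on $W$ are attained at balanced elements.*

Apply Theorem 2.1 with $J=\emptyset$, and put
$$p_z=\frac{c_z\,\iota(C_z)}{\pi_{L(z)}\,\iota(C_w)}.$$
Then $p_z\ge0$. Applying the trace $\iota$ to the congruence gives $\sum_zp_z=1$. Applying $\tau$ gives
$$\frac{\tau(C_w)}{\iota(C_w)}=\sum_{z\text{ balanced}}p_z\,\frac{\tau(C_z)}{\iota(C_z)}.$$
So every value of the function is an average of its values at balanced elements. This proves (a), and 0.2(a) follows.

**3.3.** The graded $W$-character of the intersection cohomology of a regular semisimple Lusztig variety is given by a trace on $H$; see [T] and [BHL]. Its coordinates in any fixed basis are therefore traces. The arguments of 3.1 and 3.2 thus also apply to positivity questions for these coordinates in all Lie types.

## 4. The number of balanced permutations

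**Proposition 4.1.** *Let $m=\lfloor n/2\rfloor$. The number of balanced elements of $S_n$ is at most $e\cdot 2^{-m}\,n!$.*

The group $\Gamma=\langle s_1,s_3,\dots,s_{2m-1}\rangle$ has order $2^m$. It acts freely on $S_n$ by left multiplication, with $s_{2i-1}$ exchanging the values $2i-1$ and $2i$. Let $A(w)$ be the set of $i\le m$ for which these two values occupy adjacent positions in $w$. The set $A(w)$ is constant on each $\Gamma$-orbit.

Let $i\notin A(w)$. Replacing $w$ by $s_{2i-1}w$ has the following effects.

* It leaves $R(w)$ unchanged.
* It changes whether $s_{2i-1}$ belongs to $L(w)$.
* It does not change whether any other $s_{2j-1}$ belongs to $L(w)$.

Hence the orbit of $w$ under $\langle s_{2i-1}:i\notin A(w)\rangle$ contains at most one balanced element. This orbit has $2^{m-|A(w)|}$ elements. So the number of balanced elements is at most $2^{-m}\sum_w2^{|A(w)|}$.

For a set $B\subset\{1,\dots,m\}$ with $k$ elements, exactly $2^k(n-k)!$ permutations satisfy $B\subset A(w)$. Therefore
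$$\sum_w2^{|A(w)|}=\sum_{k=0}^m\binom mk2^k(n-k)!
=n!\sum_{k=0}^m\frac1{k!}\prod_{j<k}\frac{2(m-j)}{n-j}\le e\cdot n!,$$
since $2(m-j)\le n-j$. The proposition is proved.

## 5. Final comments

**5.1.** For $W=S_n$ put $\mathrm{ch}(h)=\sum_\lambda\phi^\lambda(h)\,h_\lambda$, where $h_\lambda$ is the complete symmetric function. The elements $w_J$ are balanced. If $J$ has type $\mu$, then $\mathrm{ch}(C_J)/\pi_J=h_\mu$.

For example, let $w=s_1s_2\in S_3$. Then $L(w)=\{s_1\}$ and $C_wC_{s_1}=C_{s_1s_2s_1}+C_{s_1}$. The procedure of Section 2 gives
$$C_w\equiv[3]\,\frac{C_{s_1s_2s_1}}{[2][3]}+\frac{C_{s_1}}{[2]},\qquad\text{so}\qquad \mathrm{ch}(C_w)=[3]\,h_3+h_{21}.$$

**5.2.** If every balanced element were of the form $w_J$, Haiman's conjecture would follow. This fails already in $S_4$, where $z=3412$ is balanced with $L(z)=\{s_2\}$. The values in [M2] give
$$\mathrm{ch}(C_z)/\pi_{L(z)}=[4]\,h_4+[2]\,h_{31}+[2]\,h_{22},$$
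so the hypothesis of 0.2(b) holds for this element.

Our method gives no information about a general balanced element, and the conjecture remains open there. Note also that the hypothesis of 0.2(b) involves division by $\pi_{L(z)}$. It is therefore formally stronger than 0.1(a) for balanced elements, and we do not claim the converse of 0.2(b).
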